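\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{thmtools,thm-restate}
\usepackage{mathrsfs}

\renewcommand{\O}{\mathscr{O}}
\renewcommand{\H}{{\rm H}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\spec}{{\rm Spec}}
\newcommand{\sph}{{\rm Sph}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\alg}{{\rm alg}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
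\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Algebraization of sheaves on affine Henselian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Henselian pair $(A,I)$ defines an affine Henselian scheme, and an $A$-module $M$ defines a quasi-coherent sheaf $\wt M$ on it. It has been asserted that in positive characteristic all finitely presented sheaves arise in this way. This fails even for line bundles.

In this paper we determine what holds instead, for arbitrary Henselian pairs. In every characteristic, a finitely presented sheaf is obtained from $\wt M$, for a unique module $M$, by regluing along automorphisms congruent to the identity modulo $I$. A quasi-coherent sheaf comes from a module if and only if its monodromy is trivial. For finitely presented sheaves in characteristic $p$, this is equivalent to the vanishing of $\H^1$ and to the finiteness of the monodromy over residue fields, and it is automatic in the presence of a Frobenius structure.
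\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

On a Noetherian affine scheme or affine formal scheme, coherent sheaves are the same as finite modules. This is often called ``Theorem A''. Henselian schemes lie between schemes and formal schemes, so one would like to have the same dictionary for them.

Let $(A,I)$ be a Henselian pair. The affine Henselian scheme $X=\sph(A,I)$ has underlying space $Z=V(I)$, and its ring of functions on $D(f)\cap Z$ is the Henselization $A_f^h$ of $A_f$ along $I$. An $A$-module $M$ gives a sheaf $\wt M$ with sections $M\otimes_A A_f^h$ on this open set. We call sheaves of this form {\it algebraizable}.

The main theorem of Devadas \cite[Theorem 3.2.8]{Dev22} states that if $A$ has characteristic $p>0$, then every finitely presented sheaf on $X$ is algebraizable. That statement is false: over any field, Example~\ref{ex:line} gives a line bundle with no nonzero global section. This leaves two questions. How much of Theorem A is true for all finitely presented sheaves? And which sheaves are algebraizable? We answer both, with no Noetherian hypothesis.

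\subsection{Results}

For a finitely presented $A$-module $M$, let $\K_M=1+(I\,\End_A(M))^{\sim}$. This is a sheaf of groups of automorphisms of $\wt M$. A {\it twist} of $\wt M$ is a sheaf obtained by regluing $\wt M$ along a \v{C}ech $1$-cocycle with values in $\K_M$. In Section~\ref{sec:twist} we prove that Theorem A holds up to a twist, in every characteristic.

\begin{restatable*}{theorem}{thmtwist}\label{thm:twist}
Let $(A,I)$ be any Henselian pair. Every finitely presented sheaf on $X=\sph(A,I)$ is a twist of $\wt M$ for a finitely presented $A$-module $M$, which is unique up to isomorphism. More precisely, regluing gives a bijection
$$\coprod_{[M]}\H^1(X,\K_M)/\Aut_A(M)\longrightarrow\{\text{finitely presented sheaves on }X\}/\!\simeq,$$
where $[M]$ runs over the isomorphism classes of finitely presented $A$-modules.
\end{restatable*}

The proof rests on a descent theorem in which the cocycle condition is only required modulo $I$ (Theorem~\ref{thm:descent}). The existence statement has an analogue for proper $A$-schemes (Proposition~\ref{prop:proper}). We also obtain a local-global principle, for which no excellence assumption is needed.

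\begin{restatable*}{corollary}{corext}\label{cor:ext}
Let $(A,I)$ be a Noetherian Henselian pair with $I$-adic completion $\wh A$. A finite $\wh A$-module is the completion of a finite $A$-module if and only if, for every maximal ideal $\m$ of $A$, its $\m$-adic completion is the completion of a finite module over the Henselization of $A_\m$ at its maximal ideal.
\end{restatable*}

In Section~\ref{sec:mono} we turn to the second question. Choose a faithfully flat integral $A$-algebra $A^+$ over which all monic polynomials split. For a quasi-coherent sheaf $\F$ and a prime $\q$ of $A^+$, we pull $\F$ back to $\sph(A^+,IA^+)$, localize at $\q$, and restrict to the connected space $V(\q+IA^+)$. We call the result the {\it monodromy sheaf} $\LL_\q(\F)$.

\begin{restatable*}{theorem}{thmmono}\label{thm:mono}
Let $(A,I)$ be any Henselian pair. A quasi-coherent sheaf $\F$ on $\sph(A,I)$ is algebraizable if and only if all of its monodromy sheaves $\LL_\q(\F)$ are constant.
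\end{restatable*}

In positive characteristic it is enough to work over residue fields. The fiber of a finitely presented sheaf at a prime $\p$ of $A$ gives a Zariski local system of finite-dimensional vector spaces. It lives on the preimage of $Z$ in the normalization of $\spec(A/\p)$ in a large finite field extension. If its structure group reduces to a finite group, we say that the sheaf has {\it finite monodromy at $\p$} (Definition~\ref{def:finite}). In Section~\ref{sec:charp} we prove the following two theorems.

\begin{restatable*}{theorem}{thmcharp}\label{thm:charp}
Let $(A,I)$ be a Henselian pair of characteristic $p>0$, and let $\F$ be a finitely presented sheaf on $X=\sph(A,I)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\F$ is algebraizable;
\item $\H^1(X,\F)=0$;
\item $\H^1(X,\F)$ is a finitely generated $A$-module;
\item $\F$ has finite monodromy at every prime of $A$.
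\end{enumerate}
If $A$ is Noetherian, it suffices to check (iv) at the finitely many associated primes of $\F$. If $\F$ is locally free, it suffices to check (iv) at the minimal primes of $A$.
\end{restatable*}

\begin{restatable*}{theorem}{thmfrob}\label{thm:frob}
Let $(A,I)$ be a Henselian pair of characteristic $p>0$, and let $q>1$ be a power of $p$. Let $\F$ be a finitely presented sheaf on $\sph(A,I)$ with an additive endomorphism $\varphi$ such that $\varphi(as)=a^q\varphi(s)$. Then $\varphi^n(\F)$ lies in a $\varphi$-stable algebraizable subsheaf for some $n$. In particular, $\F$ is algebraizable if the image of $\varphi$ generates it.
\end{restatable*}

Section~\ref{sec:ex} shows that these results are sharp in three respects. The twist in Theorem~\ref{thm:twist} cannot be removed in any characteristic. Theorem~\ref{thm:charp} fails in characteristic $0$. Theorem~\ref{thm:twist} does not extend to all quasi-coherent sheaves.

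Section~\ref{sec:twist} is independent of Sections~\ref{sec:mono} and~\ref{sec:charp}, so they may be read in either order.

\subsection{Historical background}

Greco and Strano \cite{GS81} asserted Theorem A, and the vanishing of higher cohomology (``Theorem B''), for all quasi-coherent sheaves on affine Henselian schemes. De Jong disproved Theorem B in characteristic $0$ \cite{dJ1}, and Devadas deduced that Theorem A fails there too \cite[Example 3.1.16]{Dev22}. Gongyo, Kato and Uchiba \cite{GKU26} have since shown that $\H^1(X,\O_X)\neq0$ for a large class of pairs of characteristic $0$, including mixed characteristic.

In characteristic $p$, de Jong proved Theorem B for {\it algebraizable} sheaves \cite{dJ2}. The proof of \cite[Theorem 3.2.8]{Dev22} applies this to a sheaf $\m\F$ which is not known to be algebraizable, and this is where it breaks down. Our proof of (iii)$\implies$(i) in Theorem~\ref{thm:charp} is an adaptation of that argument.

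We borrow several other ideas. Passing to an absolute integral closure, and then to a constant sheaf of fields, is the method of \cite{dJ1}. The principle that finite monodromy is no obstruction over a Henselian pair is familiar from Gabber's work \cite{Gab94}. Artin--Popescu approximation is used in \cite{Dev25} to algebraize finitely presented subsheaves; Corollary~\ref{cor:sub}(ii) is a variant of the affine case of that result. For locally free sheaves, Theorem~\ref{thm:twist} reduces to the classical lifting of projective modules, and Elkik \cite{Elk73} algebraized formal modules which are locally free away from $V(I)$.

Finally, Example~\ref{ex:line} is a multiplicative version of de Jong's example. Like \cite{GKU26}, it uses that an algebraic function has finitely many conjugates. Similar phenomena are known for Nash sheaves \cite{Hub72} and for definable sheaves \cite[Example 3.2]{BBT23}.

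\section{Quasi-coherent sheaves}\label{sec:qcoh}

In this section we fix notation and record how algebraizability behaves under base change. The standard facts that we use about Henselian pairs and spectral spaces are collected in the Appendix.

\subsection{Definitions}

Throughout, $(A,I)$ is a Henselian pair, $X=\sph(A,I)$ and $Z=V(I)$. Henselizations and completions of $A$-algebras are taken along $I$ unless we say otherwise. We regard points of $Z$ as prime ideals of $A$.

The functor $M\mapsto\wt M$ is exact, fully faithful, left adjoint to $\Gamma(X,-)$, and compatible with pullback \cite[Lemmas 3.1.11--3.1.13 and 3.2.2]{Dev22}. Hence $\F$ is algebraizable if and only if the {\bf counit}
$$\Gamma(X,\F)^{\sim}\to\F$$
is an isomorphism. It is globally generated if and only if the counit is surjective.

A sheaf is {\bf quasi-coherent} (resp.\ {\bf finitely presented}) if it is locally associated to a module (resp.\ a finitely presented module). Such a sheaf has an {\bf adapted cover}: a finite cover by distinguished opens $U_i=D(f_i)\cap Z$, on each of which it is associated to such a module. We write $U_{ij}=U_i\cap U_j$.

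For an $A$-module $N$ we put $\F\otimes_AN=\F\otimes_{\O_X}\wt N$. For an integral $A$-algebra $B$, we write $\F_B$ for the pullback of $\F$ to $\sph(B,IB)$.

\subsection{Base change}

\begin{lemma}\label{lem:bc}
Let $\F$ be quasi-coherent.
\begin{enumerate}[(i)]
\item If $N$ is a flat $A$-module, then $\Gamma(X,\F\otimes_AN)=\Gamma(X,\F)\otimes_AN$. If $N$ is faithfully flat, the counit of $\F\otimes_AN$ is injective (resp.\ bijective) if and only if that of $\F$ is.
\item If $B$ is an integral $A$-algebra and $N$ is a $B$-module, the counit of $\F_B\otimes_BN$ is injective (resp.\ bijective) if and only if that of $\F\otimes_AN$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an adapted cover. Then $\Gamma(X,\F)$ is the kernel of $\prod\F(U_i)\to\prod\F(U_{ij})$. The counit is injective (resp.\ bijective) exactly when all the maps
$$\Gamma(X,\F)\otimes_A\O_X(U_i)\to\F(U_i)$$
are. This gives (i).

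In (ii), the preimage of a distinguished open $U$ has ring $\O_X(U)\otimes_AB$ by Lemma~\ref{lem:hens}(a). So the kernel and the maps above are the same for $\F_B\otimes_BN$ as for $\F\otimes_AN$.
\end{proof}

\section{Theorem A up to a twist}\label{sec:twist}

In this section we show that finitely presented modules can be glued modulo $I$. We first treat complete Noetherian rings, and then pass to general pairs by approximation.

\subsection{Congruences}

Let $R$ be a ring and $I$ an ideal contained in its Jacobson radical. For maps $\alpha,\beta:P\to Q$ of finitely presented $R$-modules, we write $\alpha\equiv\beta$ if
$$\alpha-\beta\in I\,\Hom_R(P,Q),$$
and we say that $\alpha$ and $\beta$ are {\bf congruent}. This is stronger than asking that they induce the same map $P/IP\to Q/IQ$. Congruence is preserved by composition, by inversion of isomorphisms, and by base change.

\begin{lemma}\label{lem:cong}
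\begin{enumerate}[(i)]
\item A map congruent to an isomorphism is an isomorphism.
\item Suppose that $R$ is Noetherian. Every isomorphism $\wh P\to\wh Q$ is congruent to the completion of an isomorphism $P\to Q$. Two maps $P\to Q$ with congruent completions are congruent.
\end{enumerate}
\end{lemma}

\begin{proof}
An endomorphism congruent to the identity is surjective by Nakayama's lemma, and a surjective endomorphism of a finite module is bijective. This proves (i).

For (ii), put $H=\Hom_R(P,Q)$. Then $\Hom_{\wh R}(\wh P,\wh Q)=\wh H$ and $\wh H/I\wh H=H/IH$. The assertions follow from (i) and the faithful flatness of $R\to\wh R$.
\end{proof}

By flatness, the sections of $\K_M$ on a distinguished open $U$ are the endomorphisms of $M\otimes_A\O_X(U)$ congruent to the identity. So $\K_M$ is indeed a sheaf of groups.

\subsection{Descent modulo \texorpdfstring{$I$}{I}}

Let $B$ be an \'etale $A$-algebra such that $A/I\to B/IB$ is faithfully flat. Let $B^{(m)}$ be the Henselization of the $m$-fold tensor power of $B$ over $A$. The maps between these rings given by inclusions of tensor factors are flat. We indicate base change along such a map by listing the factors as subscripts. For example, a $B^{(1)}$-module $N$ gives $B^{(2)}$-modules $N_1$ and $N_2$.

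\begin{definition}
An {\bf approximate descent datum} is a finitely presented $B^{(1)}$-module $N$ with an isomorphism $\phi:N_2\to N_1$ over $B^{(2)}$ such that $\phi_{12}\phi_{23}\equiv\phi_{13}$ over $B^{(3)}$.

A {\bf solution} is a finitely presented $A$-module $M$ with an isomorphism $u:M\otimes_AB^{(1)}\to N$ such that $\phi u_2\equiv u_1$ over $B^{(2)}$.
\end{definition}

\begin{lemma}\label{lem:complete}
If $A$ is Noetherian and $I$-adically complete, every approximate descent datum has a solution.
\end{lemma}

\begin{proof}
Let $E=\End(N)$, so that $\End(N_i)=E_i$ by flatness. We construct isomorphisms $\phi^{(n)}:N_2\to N_1$, with $\phi^{(1)}=\phi$, such that
$$\phi^{(n+1)}\in(1+I^nE_1)\phi^{(n)}
\quad\text{and}\quad
\phi^{(n)}_{12}\phi^{(n)}_{23}\in(1+I^nE_1)\phi^{(n)}_{13}.$$

Suppose that $\psi=\phi^{(n)}$ is given, and write $\psi_{12}\psi_{23}=(1+c)\psi_{13}$. Consider the $B/IB$-module $Q=I^nE/I^{n+1}E$. Conjugation by $\psi$ gives an isomorphism $Q_2\to Q_1$. Since conjugation by $1+c$ is trivial on $Q_1$, this is an ordinary descent datum for $A/I\to B/IB$. Thus $Q$ descends to an $A/I$-module $Q_0$.

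Computing $\psi_{12}\psi_{23}\psi_{34}$ in two ways over $B^{(4)}$ gives
$$c_{123}+c_{134}=\psi_{12}c_{234}\psi_{12}^{-1}+c_{124}\quad\text{in }Q_1.$$
This says that $c$ defines a $2$-cocycle in the Amitsur complex of $Q_0$ for $A/I\to B/IB$. That complex is exact in positive degrees. So there is $b\in I^nE_1$, over $B^{(2)}$, with
$$c=b_{12}+\psi_{12}b_{23}\psi_{12}^{-1}-b_{13}\quad\text{in }Q_1.$$
Then $\phi^{(n+1)}=(1-b)\psi$ has the required properties.

Each $\phi^{(n)}$ induces an ordinary descent datum on $N/I^nN$ for the faithfully flat map $A/I^n\to B/I^nB$, and these data are compatible as $n$ varies. They give finite $A/I^n$-modules $M_n$ with $M_{n+1}/I^nM_{n+1}=M_n$. Since $A$ is complete, $M=\varprojlim M_n$ is a finite $A$-module with $M/I^nM=M_n$.

In the limit we obtain an isomorphism $\theta:(M\otimes_AB^{(1)})^\wedge\to\wh N$ with $\phi^{(\infty)}\theta_2=\theta_1$. Here $\phi^{(\infty)}=\lim\phi^{(n)}$ is congruent to the completion of $\phi$. By Lemma~\ref{lem:cong}(ii), there is an isomorphism $u:M\otimes_AB^{(1)}\to N$ with $\wh u\equiv\theta$. The same lemma, applied over $B^{(2)}$, gives $\phi u_2\equiv u_1$.
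\end{proof}

\begin{theorem}\label{thm:descent}
Over any Henselian pair, every approximate descent datum has a solution. For two solutions $(M,u)$ and $(M',u')$, there is an isomorphism $v:M\to M'$ with $u'(v\otimes1)\equiv u$.
\end{theorem}

\begin{proof}
Data and solutions can be base changed along maps of Henselian pairs. They also descend through filtered colimits of Henselian pairs. Indeed, $B$ descends by \cite[IV, 8.10.5 and 17.7.8]{EGA}, and the formation of $B^{(m)}$ commutes with filtered colimits. What remains is a finite collection of finitely presented modules, maps and equations, since a congruence is an equation $\alpha-\beta=\sum_{k=1}^r a_k\gamma_k$ with $a_k\in I$.

By Lemma~\ref{lem:hens}(d), we may therefore assume for the existence statement that $(A,I)$ is the Henselization of a finitely generated $\Z$-algebra along an ideal. The datum has a solution over $\wh A$ by Lemma~\ref{lem:complete}. The ring $\wh A$ is the filtered colimit of its finitely generated $A$-subalgebras $C$, and so also of their Henselizations $C^h$. Hence the datum has a solution over some $C^h$.

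By Theorem~\ref{thm:approx} there is an $A$-algebra map $C\to A$. It extends to $C^h\to A$, and base change along this map gives a solution over $A$.

For uniqueness, let $(A,I)$ be arbitrary again. Put $H=\Hom_A(M,M')$ and $w=(u')^{-1}u\in H\otimes_AB^{(1)}$. The two solution conditions give $w_1\equiv w_2$. By faithfully flat descent, the class of $w$ in $(H/IH)\otimes_{A/I}B/IB$ comes from $H/IH$. So $w\equiv v\otimes1$ for some $v\in H$, and $v\otimes1$ is an isomorphism by Lemma~\ref{lem:cong}(i). The map $A\to B^{(1)}$ is faithfully flat, because every maximal ideal of $A$ contains $I$. Hence $v$ is an isomorphism.
\end{proof}

\thmtwist

\begin{proof}
Let $\F$ be finitely presented, with adapted cover $U_i=D(f_i)\cap Z$. Put $B=\prod A_{f_i}$. Then $B^{(1)}=\prod\O_X(U_i)$ and $B^{(2)}=\prod\O_X(U_{ij})$, and the gluing maps of $\F$ make $N=\prod\F(U_i)$ an approximate descent datum.

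A solution is precisely a finitely presented module $M$ with isomorphisms $\tau_i:\wt M|_{U_i}\to\F|_{U_i}$ such that $g_{ij}=\tau_i^{-1}\tau_j$ lies in $\K_M(U_{ij})$. So $\F$ is a twist by Theorem~\ref{thm:descent}.

Suppose that $(M',\tau_i')$ exhibits $\F$ as a twist in a second way, with cocycle $g'_{ij}$. After refining, we may assume that the covers agree. Theorem~\ref{thm:descent} gives an isomorphism $v:M\to M'$ with $\tau'_iv=\tau_ik_i$ for some $k_i\in\K_M(U_i)$. Thus
$$v^{-1}g'_{ij}v=k_i^{-1}g_{ij}k_j.$$
Conversely, cocycles related in this way define isomorphic sheaves. This gives the bijection.
\end{proof}

\begin{remark}
Replacing $I$ by $I^n$ does not change $X$. By uniqueness, it does not change $M$ either. So the same module $M$ works with cocycles congruent to the identity modulo any prescribed power of $I$. In particular, $\Gamma(X,\F/I^n\F)\simeq M/I^nM$ for all $n$.
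\end{remark}

\subsection{Completions and proper schemes}

We now use Theorem~\ref{thm:descent} for a datum which need not satisfy the exact cocycle condition.

\corext

\begin{proof}
The condition is clearly necessary. Let $P$ be a finite $\wh A$-module satisfying it.

For a given $\m$, the module over the Henselization comes from a finite module $N^0$ over an \'etale neighborhood $(B,\mathfrak n)$ of $\m$ with trivial residue extension. The $\wh B$-modules $P\otimes_{\wh A}\wh B$ and $N^0\otimes_B\wh B$ have isomorphic $\mathfrak n$-adic completions. Applying Lemma~\ref{lem:cong}(ii) to the local ring of $\wh B$ at $\mathfrak n$ and its maximal ideal, we see that they become isomorphic after inverting some $b\in\wh B\setminus\mathfrak n\wh B$. Choose $b'\in B$ equal to $b$ modulo $I$, and replace $B$ by $B[1/b']$. Then $b$ becomes a unit in $\wh B$, so the two modules are isomorphic over $\wh B$.

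The images of these schemes $\spec(B)$ are open and cover $Z$. Taking a finite product, we obtain an \'etale algebra $B$ with $A/I\to B/IB$ faithfully flat, a finite $B^{(1)}$-module $N$, and an isomorphism $\theta:P\otimes_{\wh A}\wh B\to\wh N$.

By Lemma~\ref{lem:cong}(ii), there is an isomorphism $\phi:N_2\to N_1$ with $\wh\phi\equiv\theta_1\theta_2^{-1}$, and $(N,\phi)$ is an approximate descent datum. Let $(M,u)$ be a solution. Then
$$w=\theta^{-1}\wh u\in\Hom_{\wh A}(\wh M,P)\otimes_{\wh A}\wh B$$
satisfies $w_1\equiv w_2$. The completions of the $B^{(m)}$ are faithfully flat over $\wh A$. So the last paragraph of the proof of Theorem~\ref{thm:descent} applies, and gives an isomorphism $\wh M\to P$.
\end{proof}

Devadas \cite{Dev25} asks whether coherent sheaves on the Henselization $Y^h$ of a proper $A$-scheme $Y$ are algebraizable in positive characteristic. Up to a twist, this holds in every characteristic. We write $\G^h$ for the pullback to $Y^h$ of a sheaf $\G$ on $Y$.

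\begin{proposition}\label{prop:proper}
Let $Y$ be a proper, finitely presented $A$-scheme and $\F$ a finitely presented sheaf on $Y^h$. There are a finitely presented sheaf $\G$ on $Y$ and local isomorphisms $\tau_i:\G^h\to\F$, on an affine open cover of $Y^h$, which are congruent on overlaps.
\end{proposition}

\begin{proof}
Choose finitely many affine opens $Y_i\subset Y$ such that the $Y_i^h$ cover $Y^h$ and $\F|_{Y_i^h}$ is associated to a finitely presented module. Their intersections are affine, since $Y$ is separated.

The data $(Y,Y_i,\F)$ and the desired solutions $(\G,\tau_i)$ are finitely presented. They are therefore stable under base change and descend through filtered colimits of Henselian pairs; properness descends by \cite[IV, 8.10.5]{EGA}. The proof of Theorem~\ref{thm:descent} now reduces us to the case where $A$ is Noetherian and complete.

In that case the sheaves $\F/I^n\F$ form a coherent formal sheaf. By Grothendieck's existence theorem \cite[III, 5.1.4]{EGA}, it is isomorphic to the completion of a coherent sheaf $\G$ on $Y$. By Lemma~\ref{lem:cong}(ii), on each $Y_i^h$ this formal isomorphism is congruent to the completion of an isomorphism $\tau_i$, and the $\tau_i$ are congruent on overlaps.
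\end{proof}

\section{Monodromy}\label{sec:mono}

In this section we characterize the algebraizable sheaves, with no restriction on the characteristic. After a suitable integral extension the problem becomes topological.

\subsection{Definitions}

Suppose first that $A$ is {\bf absolutely integrally closed}, meaning that every monic polynomial over $A$ is a product of linear factors. The local rings $A_z$ are then Henselian along $I$ by Lemma~\ref{lem:hens}(e). So $\O_{X,z}=A_z$, and $\O_X$ is the topological restriction of $\O_{\spec(A)}$ to $Z$.

For a prime $\q$ of $A$, put $Z_\q=Z\cap V(\q)$. Since $A/\q$ is a domain which is Henselian along $I$, this space is nonempty and connected (Lemma~\ref{lem:hens}(a),(b)).

\begin{definition}
If $A$ is absolutely integrally closed, the {\bf monodromy sheaf} of a quasi-coherent sheaf $\F$ at $\q$ is the topological restriction
$$\LL_\q(\F)=(\F\otimes_AA_\q)|_{Z_\q}.$$
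Its stalk at $z\in Z_\q$ is $\F_z\otimes_AA_\q$.

In general we fix an absolutely integrally closed, faithfully flat, integral $A$-algebra $A^+$. The monodromy sheaves of $\F$ are the sheaves $\LL_\q(\F)=\LL_\q(\F_{A^+})$ for $\q\in\spec(A^+)$.
\end{definition}

By Lemma~\ref{lem:bc}, the counit of $\F$ is injective (resp.\ bijective) if and only if that of $\F_{A^+}$ is. So in proving either property we may assume that $A=A^+$.

In that case $\LL_\q(\wt M)$ is the constant sheaf $M_\q$, because $A_z\otimes_AA_\q=A_\q$ for $z\in Z_\q$. Moreover, a finitely presented sheaf $\E$ is locally the cokernel of a matrix with entries in a localization of $A$. Hence $\E$ is locally isomorphic to the restriction of a sheaf $\wt M$, with $M$ a finitely presented $A$-module. It follows that $\LL_\q(\E)$ is a locally constant sheaf of finite $A_\q$-modules, and that $\LL_\q(\E\otimes_AN)$ is locally constant for every module $N$.

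\subsection{The algebraizability criterion}

\begin{lemma}\label{lem:inj}
If all monodromy sheaves of a quasi-coherent sheaf $\F$ are locally constant, then the counit of $\F$ is injective.
\end{lemma}

\begin{proof}
Assume $A=A^+$. The stalk of the counit at $z_0\in Z$ is the map $\Gamma(X,\F)\otimes_AA_{z_0}\to\F_{z_0}$. Let $s$ be a global section with $s_{z_0}=0$, and let $z\in Z$.

For a prime $\q$ contained in both $z$ and $z_0$, the section of $\LL_\q(\F)$ defined by $s$ vanishes at $z_0$. Since the sheaf is locally constant and $Z_\q$ is connected, it also vanishes at $z$. These $\q$ are exactly the primes of $A_z\otimes_AA_{z_0}$, so $s$ vanishes in $\F_z\otimes_AA_{z_0}$. As $z$ was arbitrary, $s$ vanishes in
\[\Gamma(X,\F\otimes_AA_{z_0})=\Gamma(X,\F)\otimes_AA_{z_0}.\qedhere\]
\end{proof}

\thmmono

\begin{proof}
We have seen that the condition is necessary. For the converse, assume $A=A^+$. By Lemma~\ref{lem:inj} we need only show that the counit is surjective. Fix $z_0\in Z$ and $s\in\F_{z_0}$. By Lemma~\ref{lem:bc}(i), it suffices to find a global section of $\F\otimes_AA_{z_0}$ with germ $s$ at $z_0$.

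Consider the subspace
$$P=\{(\q,z)\in\spec(A_{z_0})\times Z:\q\subset z\}$$
of the topological product. It is defined by the constructible conditions ``$a\notin\q$ or $a\in z$'' for $a\in A$, so it is a spectral space. The projection $P\to Z$ is spectral, and specializations lift along it by keeping $\q$ fixed. By Lemma~\ref{lem:spectral}(a), it is a closed map.

For $\q\subset z_0$, let $s_\q$ be the unique global section of the constant sheaf $\LL_\q(\F)$ whose germ at $z_0$ is the image of $s$. For $(\q,z)\in P$, let
$$\sigma(\q,z)\in\F_z\otimes_AA_\q$$
be the germ of $s_\q$ at $z$. We claim that for every open $U\subset Z$, every $t\in\F(U)$ and every $g\in A$, the set
$$W(t,g)=\{(\q,z)\in P:\ g\notin\q,\ z\in U,\ \sigma(\q,z)=t_z/g\}$$
is open in $P$. By Lemma~\ref{lem:spectral}(a), it is enough to check the following two properties.

{\it It is stable under generization.} Let $(\q,z)\in W(t,g)$, and let $(\q',z')\in P$ with $\q'\subset\q$ and $z'\subset z$. The image of $s_\q$ and the restriction of $s_{\q'}$ are sections of the constant sheaf $\LL_{\q'}(\F)|_{Z_\q}$. They agree at $z_0$, hence on the connected space $Z_\q$. Thus $s_{\q'}$ and $t/g$ have the same germ at $z$. They then have the same germ at its generization $z'\in Z_{\q'}$.

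{\it It is open in the constructible topology.} Let $(\q,z)\in W(t,g)$. The space $Z_\q$ is the cofiltered intersection of the spaces $T=Z\cap V(J)$, for $J\subset\q$ a finitely generated ideal. By Lemma~\ref{lem:spectral}(b), we can write $s_\q=v/h$ with $v\in\Gamma(T,\F|_T)$ for one such $T$ and with $h\notin\q$. After multiplying $v$ and $h$ by an element outside $\q$, we have
$$v_{z_0}=hs\ \text{ in }\F_{z_0},\qquad gv_z=ht_z\ \text{ in }\F_z.$$
The second equality persists on $T\cap U'$ for a quasi-compact open neighborhood $U'\subset U$ of $z$.

Now let $(\q',z')\in P$ satisfy the constructible conditions $J\subset\q'$, $gh\notin\q'$ and $z'\in U'$. Then $Z_{\q'}\subset T$, and the first equality shows that $v/h$ restricts to $s_{\q'}$. The second equality then gives $(\q',z')\in W(t,g)$. This proves the claim.

Fix $z\in Z$. The fiber $P_z$ is $\spec(A_z\otimes_AA_{z_0})$. By the claim, the function $\q\mapsto\sigma(\q,z)$ on this affine scheme is locally a fraction $t_z/g$. It therefore comes from a unique element $\sigma(z)\in\F_z\otimes_AA_{z_0}$.

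Write $\sigma(z)=t_z/g$ with $t$ a local section and $g\notin z_0$. The open set $W(t,g)$ contains $P_z$. Since $P\to Z$ is closed, it contains $P_{z'}$ for all $z'$ near $z$, and so $\sigma(z')=t_{z'}/g$ for these $z'$. Hence $z\mapsto\sigma(z)$ is a global section of $\F\otimes_AA_{z_0}$. By construction, $\sigma(z_0)=s$.
\end{proof}

\begin{corollary}\label{cor:sub}
Let $\E$ be a finitely presented sheaf on $X$.
\begin{enumerate}[(i)]
\item Let $\G=\E\otimes_AN$ for an $A$-module $N$. The subsheaf $\G^{\alg}\subset\G$ generated by the global sections is algebraizable. In particular, $\G$ is algebraizable if it is globally generated.
\item If $\E$ is a subsheaf of an algebraizable sheaf, then $\E$ is algebraizable.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:inj}. In (ii), the inclusion persists over the flat algebra $A^+$. So $\LL_\q(\E)$ is a locally constant sheaf of finite modules inside a constant sheaf of modules. Locally, each of finitely many generators maps to a constant section. Hence the stalk, viewed as a submodule of a fixed module, is a locally constant function on the connected space $Z_\q$. Thus $\LL_\q(\E)$ is constant, and Theorem~\ref{thm:mono} applies.
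\end{proof}

\subsection{Monodromy over a residue field}

Let $\F$ be finitely presented, and let $\p$ be any prime of $A$. Fix an algebraic closure $\ol\kappa$ of $\kappa=\kappa(\p)$, and let $D$ be the integral closure of $A/\p$ in $\ol\kappa$. This is an absolutely integrally closed domain. Therefore
$$L_\p(\F)=\F_D\otimes_D\ol\kappa=\LL_{(0)}(\F_D)$$
is a Zariski local system of finite-dimensional $\ol\kappa$-vector spaces on the connected space $V(ID)$.

For a finite subextension $\kappa'/\kappa$, put $D'=D\cap\kappa'$ and $Z'=V(ID')$. Then $V(ID)$ is the limit of the connected spectral spaces $Z'$. A local system on a spectral space, or an isomorphism between two of them, is described by finitely many quasi-compact opens and finitely many matrices. So $L_\p(\F)$ is the pullback of a local system $L'$ of $\ol\kappa$-vector spaces on some $Z'$.

\begin{definition}\label{def:finite}
A local system of rank $r$ has {\bf finite monodromy} if it has local trivializations whose transition matrices lie in a finite subgroup of $\GL_r(\ol\kappa)$. The sheaf $\F$ has {\bf finite monodromy at $\p$} if $L'$ has finite monodromy.
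\end{definition}

The next proposition shows in particular that this does not depend on the choice of $L'$.

\begin{proposition}\label{prop:finite}
The following are equivalent:
\begin{enumerate}[(i)]
\item $L'$ has finite monodromy;
\item $L_\p(\F)$ has finite monodromy;
\item $L_\p(\F)$ is constant;
\item $\F\otimes_A\kappa(\p)$ is algebraizable.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (i) implies (ii). If (ii) holds, then $L_\p(\F)$ is associated to a torsor under a finite group on $\spec(D/ID)$. This finite \'etale cover lifts to $\spec(D)$ by Lemma~\ref{lem:hens}(b). The lift splits, since $D$ is a normal domain with algebraically closed fraction field. So the torsor has a section, which gives (iii).

Assume (iii). Then $L'$ becomes constant after pullback along the map $\pi:Z''\to Z'$ given by some finite normal extension $\kappa''/\kappa'$. The map $\pi$ is closed and surjective. Since $D'$ is normal, the finite group $G=\Aut(\kappa''/\kappa')$ acts transitively on its fibers \cite[Theorem 9.3]{Mat86}.

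The group $G$ acts linearly on $V=\Gamma(Z'',\pi^{-1}L')$. Evaluation at $z\in Z''$ gives an isomorphism $e_z:V\to L'_{\pi(z)}$, and $e_{gz}=e_zg^{-1}$. So for each $z'\in Z'$, the maps $e_z$ with $\pi(z)=z'$ form one $G$-orbit. In a local trivialization of $L'$, the map $e_z$ is locally constant in $z$. Since $\pi$ is closed and surjective, the orbit is locally constant in $z'$. These orbits reduce the structure group of $L'$ to the image of $G$ in $\GL(V)$, which proves (i).

Finally, on $\sph(D,ID)$ the sheaf associated to a $\ol\kappa$-vector space is the constant sheaf. So (iii) says that $\F_D\otimes_D\ol\kappa$ is algebraizable. By Lemma~\ref{lem:bc}(ii), this holds if and only if $\F\otimes_A\ol\kappa$ is algebraizable. The latter sheaf is a direct sum of copies of $\F\otimes_A\kappa$, so Lemma~\ref{lem:bc}(i) gives the equivalence with (iv).
\end{proof}

\begin{remark}\label{rmk:graph}
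Suppose that $Z'$ is Noetherian, as it is when $A$ is excellent. Trivialize $L'$ on finitely many connected opens. Form the finite graph with a vertex for each open and an edge for each connected component of an overlap. The transition matrices give a representation of the fundamental group of this graph, and $L'$ has finite monodromy if and only if the image is finite.

A finitely generated linear torsion group is finite, by Schur's theorem \cite[(9.9)]{Lam01}. So in characteristic $p$, the condition is that all eigenvalues of all matrices in the image are algebraic over $\mathbf F_p$.
\end{remark}

\section{Positive characteristic}\label{sec:charp}

In this section $A$ has characteristic $p>0$. The additional input is de Jong's theorem, which says that
\begin{equation}\label{eq:B}\tag{B}
\H^j(X,\wt M)=0\quad\text{for every $A$-module $M$ and every }j>0.
\end{equation}
See \cite{dJ2} or \cite[Theorem 3.2.6]{Dev22}.

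\subsection{Finite monodromy and cohomology}

\begin{lemma}\label{lem:nosec}
Let $\G=\F\otimes_AN$, where $\F$ is finitely presented and $N$ is an $A$-module. Then $\Gamma(X,\G/\G^{\alg})=0$. Hence every map from a globally generated sheaf to $\G/\G^{\alg}$ is zero.
\end{lemma}

\begin{proof}
The sheaves $\G^{\alg}$ and $\G$ have the same global sections, and $\H^1(X,\G^{\alg})=0$ by Corollary~\ref{cor:sub}(i) and (\ref{eq:B}).
\end{proof}

\begin{lemma}\label{lem:socle}
Let $\G$ be a nonzero quasi-coherent sheaf on which $A$ acts through $A_\p/\p^nA_\p$ for some prime $\p$ and some $n$. If $\G/\p\G$ is globally generated, then $\Gamma(X,\G)\neq0$.
\end{lemma}

\begin{proof}
Let $k\geq0$ be maximal with $\p^k\G\neq0$, and choose $a\in\p^k$ with $a\G\neq0$. Multiplication by $a$ induces a nonzero map $\G/\p\G\to\G$. It cannot kill all global sections.
\end{proof}

If $A$ is Noetherian, the {\bf associated primes} of a finitely presented sheaf $\F$ are the contractions to $A$ of the associated primes of the modules $\F(U_i)$, for an adapted cover. There are finitely many of them.

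\thmcharp

\begin{proof}
We have (i)$\implies$(ii) by (\ref{eq:B}), and (ii)$\implies$(iii) is trivial. Proposition~\ref{prop:finite} gives (i)$\implies$(iv).

\medskip
We next show that (iii)$\implies$(i). Let $\m$ be a maximal ideal of $A$, and let $U=D(f)\cap Z$ be a member of an adapted cover containing $\m$. Choose $a\in\m\cap(1+fA)$. Then $V(a)\cap Z\subset U$, and $\O_X(U)/a\O_X(U)=A/aA$ by Lemma~\ref{lem:hens}(a).

The kernel and cokernel of $a:\F\to\F$ vanish outside $V(a)\cap Z$, and on $U$ they are associated to $A/aA$-modules. They are therefore algebraizable on $X$, and have no higher cohomology by (\ref{eq:B}). In particular, the surjection $\F\to a\F$ induces an isomorphism on $\H^1$. We obtain an exact sequence
$$\Gamma(X,\F)\to\Gamma(X,\F/a\F)\to\H^1(X,\F)\xrightarrow{\ a\ }\H^1(X,\F)\to0.$$
A surjective endomorphism of a finite module is injective, so the first map is surjective. By Nakayama's lemma, the global sections generate $\F_\m$.

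Thus the support of the finite type sheaf $\F/\F^{\alg}$ is a closed subset of $Z$ with no closed point. It is empty, so (i) holds by Corollary~\ref{cor:sub}(i).

\medskip
We now show that (iv)$\implies$(i). Suppose that $\F$ is not globally generated. Let $\Sigma$ be the set of ideals $J$ such that $\F/J\F$ is not globally generated.

Let $J$ be the union of a chain of ideals $J_\lambda$. If $\F/J\F$ is globally generated, then finitely many sections generate it. Computing on an adapted cover, we see that for large $\lambda$ these sections lift to $\F/J_\lambda\F$ and generate it. So $\Sigma$ is closed under unions of chains, and it has a maximal element $J\neq A$.

Put $\G=\F/J\F$ and $\QQ=\G/\G^{\alg}\neq0$. For $b\notin J$, the sheaf $\QQ/b\QQ$ is globally generated, since it is a quotient of $\F/(J+bA)\F$. By Lemma~\ref{lem:nosec},
\begin{equation}\label{eq:hom}\tag{$\star$}
\Hom(\QQ/b\QQ,\QQ)=0\quad\text{for all }b\notin J.
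\end{equation}
In particular, no element outside $J$ kills $\QQ$. If $a,b\notin J$ and $ab\in J$, multiplication by $a$ would give a nonzero map $\QQ/b\QQ\to\QQ$, contradicting (\ref{eq:hom}). So $J$ is a prime ideal $\p$.

By (iv) and Proposition~\ref{prop:finite}, the sheaf $\G\otimes_AA_\p=\F\otimes_A\kappa(\p)$ is generated by its module of global sections, which is $\Gamma(X,\G)\otimes_AA_\p$. Hence $\QQ\otimes_AA_\p=0$. Each $\QQ(U_i)$ is a finite $\O_X(U_i)$-module, so some element outside $\p$ kills $\QQ$. This is a contradiction. Therefore $\F$ is globally generated, and so algebraizable.

\medskip
Suppose now that $A$ is Noetherian and that $\F$ has finite monodromy at its associated primes $\p_1,\dots,\p_r$. Primary decomposition in the modules $\F(U_i)$ shows that for large $n$ the map
$$\F\to\bigoplus_{k=1}^r\G_k,\qquad \G_k=\F\otimes_AA_{\p_k}/\p_k^nA_{\p_k},$$
is injective. Modulo $\p_k$, the sheaf $\G_k/\G_k^{\alg}$ is a quotient of $\F\otimes_A\kappa(\p_k)$, and so is globally generated. Lemmas~\ref{lem:nosec} and~\ref{lem:socle} then force $\G_k=\G_k^{\alg}$. Thus $\F$ is algebraizable by Corollary~\ref{cor:sub}.

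Finally, suppose that $\F$ is locally free, with finite monodromy at a minimal prime $\p_0$, and put $B=A/\p_0$. Then $\F_B$ is a subsheaf of $\F_B\otimes_B\kappa(\p_0)$, which is algebraizable by Proposition~\ref{prop:finite} and Lemma~\ref{lem:bc}(ii). So $\F_B$ is algebraizable by Corollary~\ref{cor:sub}(ii), and hence so is $\F/\p_0\F$. It follows that $\F$ has finite monodromy at every prime containing $\p_0$.
\end{proof}

\subsection{Frobenius structures}

Let $F:X\to X$ be the map which is the identity on points and the $q$-th power on functions. An endomorphism $\varphi$ as in the next theorem is the same as a linear map $F^*\F\to\F$.

\thmfrob

\begin{proof}
The subsheaf $\F^{\alg}$ is algebraizable and $\varphi$-stable. We show that it contains $\varphi^n(\F)$ for large $n$. This conclusion is preserved by pullback, and the finitely presented data $(\F,\varphi)$ descend through filtered colimits of Henselian pairs. By Lemma~\ref{lem:hens}(d), we may therefore assume that $A$ is Noetherian.

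Let $\QQ=\F/\F^{\alg}$, and let $\QQ_n$ be the image of $(F^n)^*\QQ\to\QQ$. These sheaves are finitely presented, and a cover adapted to $\F$ is adapted to all of them. They decrease with $n$, so their annihilators in $A$ increase to an ideal $J$, which is attained for large $n$. We must show that $J=A$.

If not, let $\p$ be a minimal prime over $J$. The rings $\O_X(U_i)\otimes_AA_\p/JA_\p$ are Noetherian and ind-\'etale over an Artinian ring, so they are Artinian. Hence for large $n$ we have
$$\QQ_{n+1}\otimes_AA_\p=\QQ_n\otimes_AA_\p.$$
This sheaf is nonzero, since no element outside $\p$ kills $\QQ_n$. Put $\G=\QQ_n$ for such an $n$.

The map $F^*\G\to\G$ has image $\QQ_{n+1}$, so it becomes surjective after tensoring with $A_\p$. Therefore $\varphi$ induces a bijective $q$-linear endomorphism of the local system $L_\p(\G)$. By Lang's theorem \cite{Lan56}, the fixed vectors of a bijective $q$-linear endomorphism of a finite-dimensional $\ol\kappa$-vector space form an $\mathbf F_q$-structure on it. Local bases of fixed vectors thus give transition matrices in the finite group $\GL_r(\mathbf F_q)$.

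By Proposition~\ref{prop:finite}, the sheaf $\G\otimes_A\kappa(\p)$ is algebraizable. Lemma~\ref{lem:socle} now gives
$$0\neq\Gamma(X,\G\otimes_AA_\p)=\Gamma(X,\G)\otimes_AA_\p.$$
But $\G\subset\QQ$, and $\Gamma(X,\QQ)=0$ by Lemma~\ref{lem:nosec}. This contradiction proves the first assertion. If $\varphi(\F)$ generates $\F$, then so does $\varphi^n(\F)$, which gives the second.
\end{proof}

\section{Examples}\label{sec:ex}

In this section we show that the theorems above are sharp. All three examples are built on the same curve.

\subsection{Two curves meeting twice}

Let $k$ be any field, let $f=y(y-x^2+x)$, and let $(A,I)$ be the Henselization of $(k[x,y],(f))$. Then $Z$ is the union of a line and a parabola, which meet at $(0,0)$ and $(1,0)$. It is covered by the connected opens
$$U_0=D(x-1)\cap Z,\qquad U_1=D(x)\cap Z.$$
Their intersection has two connected components $V_1$ and $V_2$, one in each curve.

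The rings of functions on $Z$, $U_0$, $U_1$, $V_1$ and $V_2$ are Noetherian and ind-\'etale over $k[x,y]$, and they have no nontrivial idempotents. So they are normal domains, algebraic over $k[x,y]$.

For $\gamma\in\GL_r(A)$, let $\E_\gamma$ be the vector bundle obtained by gluing $\O_{U_0}^r$ and $\O_{U_1}^r$ along the identity on $V_1$ and along $\gamma$ on $V_2$. At the prime $(0)$ we can take $Z'=Z$, and the group of Remark~\ref{rmk:graph} is generated by $\gamma$. So $\E_\gamma$ is not algebraizable if $\gamma$ has infinite order. In characteristic $p$, Theorem~\ref{thm:charp} shows that it is algebraizable exactly when $\gamma$ has finite order.

\begin{example}\label{ex:line}
Take $\gamma=1+f$. The line bundle $\E_\gamma$ is a twist of $\O_X$, and it is not algebraizable. In fact it has no nonzero global section, as we can check directly.

A section is a pair $(s_0,s_1)$ with $s_0=s_1$ on $V_1$ and $s_0=\gamma s_1$ on $V_2$. Restriction preserves minimal polynomials over $k(x,y)$. So $s_0$, $s_1$ and $\gamma s_1$ all have the same minimal polynomial $T^d+\dots+c$. Since $\gamma\in k(x,y)$, comparing constant terms gives $c=\gamma^dc$. As $\gamma^d\neq1$, we have $c=0$. The minimal polynomial is therefore $T$, and $s_0=s_1=0$.

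For $k=\mathbf F_p$, this is a counterexample to \cite[Theorem 3.2.8]{Dev22}.
\end{example}

\subsection{The remaining hypotheses}

\begin{example}
Let $k$ have characteristic $0$, and let $A'=A[\epsilon]/(\epsilon^2)$. On $\sph(A',IA')$, glue a line bundle as above using $1+\epsilon f$. It has trivial monodromy over every residue field, since $\epsilon$ maps to zero there.

As an $\O_X$-module, however, it is $\E_\gamma$ for $\gamma=\left(\begin{smallmatrix}1&0\\f&1\end{smallmatrix}\right)$, which has infinite order. If the line bundle came from an $A'$-module, then $\E_\gamma$ would come from the underlying $A$-module. So it is not algebraizable, and the implication (iv)$\implies$(i) of Theorem~\ref{thm:charp} fails in characteristic $0$. The implication (i)$\implies$(ii) fails there by \cite{dJ1}.
\end{example}

\begin{example}
Let $k$ be arbitrary again. We construct a quasi-coherent sheaf which is not even locally isomorphic to any one algebraizable sheaf.

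Glue the trivial $\Z/2^m$-torsors on $U_0$ and $U_1$ along $0$ on $V_1$ and along $1$ on $V_2$. This gives a tower of connected finite \'etale covers of $Z$. They lift to finite \'etale $A$-algebras $A_m$, which are normal and connected, hence domains. Let $A_\infty=\varinjlim A_m$, with fraction field $K$.

The ring $\O_X(U_i)\otimes_AA_\infty$ consists of the locally constant functions $\Z_2\to\O_X(U_i)$. The identifications for $i=0,1$ agree over $V_1$ and differ by the translation by $1$ over $V_2$. Let such a function act on $\bigoplus_{n\in\Z}\O_X(U_i)$ through its value at $n$ on the $n$-th summand. Since $\Z\subset\Z_2$ is stable under this translation, the two modules glue to a quasi-coherent sheaf $\F$ on $\sph(A_\infty,IA_\infty)$.

The stalk of $\F$ at $(z,a)\in U_i\times\Z_2$ is free of rank one if $a\in\Z$, and is zero otherwise. On the other hand, all local rings of $\sph(A_\infty,IA_\infty)$ are flat over the domain $A_\infty$. So for an $A_\infty$-module $M$ and any point $w$, we have $\wt M_w\otimes_{A_\infty}K=0$ if and only if $M\otimes_{A_\infty}K=0$. This condition does not depend on $w$. Hence no sheaf $\wt M$ has the same stalks as $\F$.
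\end{example}

\section{Appendix: Henselian pairs and spectral spaces}

Here we state the standard results used above. Tags refer to \cite{Stacks}.

\subsection{Henselian pairs}

\begin{lemma}\label{lem:hens}
Let $(A,I)$ be a Henselian pair.
\begin{enumerate}[(a)]
\item If $B$ is an integral $A$-algebra, then $(B,IB)$ is Henselian, and $R^h\otimes_AB=(R\otimes_AB)^h$ for every $A$-algebra $R$ (Tags 09XK, 0DYE).
\item Reduction modulo $I$ is a bijection on idempotents and an equivalence on finite \'etale algebras (Tags 09XI, 09ZL).
\item A Henselization $R\to R^h$ is ind-\'etale and is an isomorphism modulo each power of $I$. Henselization preserves the Noetherian property and commutes with filtered colimits of pairs (Tags 0AGU, 0AGV, 0A04).
\item Consequently, $(A,I)$ is the filtered colimit of the Henselizations of the pairs $(R,I\cap R)$, for $R\subset A$ a finitely generated subring.
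\item Every ring has a faithfully flat integral extension which is absolutely integrally closed. The local rings of an absolutely integrally closed ring are strictly Henselian, and so are Henselian along every proper ideal (Tags 0DCR, 0DCS, 0DYD).
\end{enumerate}
\end{lemma}

\begin{theorem}[Artin--Popescu approximation; Tag 0AH5]\label{thm:approx}
Let $(A,I)$ be the Henselization of a finitely generated $\Z$-algebra along an ideal. A finite system of polynomial equations over $A$ which has a solution in $\wh A$ has a solution in $A$.
\end{theorem}

\subsection{Spectral spaces}

\begin{lemma}\label{lem:spectral}
\begin{enumerate}[(a)]
\item In a spectral space, a subset which is closed for the constructible topology is spectral. If it is also stable under specialization, then it is closed. Equivalently, a subset which is open for the constructible topology and stable under generization is open (Tags 0902, 0903).
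\item Global sections on a spectral space commute with filtered colimits of sheaves. If $T$ is a cofiltered intersection of closed subsets $T_\lambda$ of a spectral space, then $\Gamma(T,\F|_T)=\varinjlim\Gamma(T_\lambda,\F|_{T_\lambda})$ for every abelian sheaf $\F$ (Tag 0A37).
\end{enumerate}
\end{lemma}

\begin{thebibliography}{GKU26}

\bibitem[BBT23]{BBT23} B.~Bakker, Y.~Brunebarbe and J.~Tsimerman, {\it o-minimal GAGA and a conjecture of Griffiths}, Invent. Math. 232 (2023), 163--228.

\bibitem[Dev22]{Dev22} S.~Devadas, {\it Henselian schemes in positive characteristic}, arXiv:2212.08644. Statements and numbering refer to the arXiv version.

\bibitem[Dev25]{Dev25} S.~Devadas, {\it GAGA for Henselian schemes}, J. Inst. Math. Jussieu (2025); arXiv:2306.01722.

\bibitem[EGA]{EGA} A.~Grothendieck and J.~Dieudonn\'e, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique} III, IV, Publ. Math. IH\'ES (1961--1967).

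\bibitem[Elk73]{Elk73} R.~Elkik, {\it Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973), 553--603.

\bibitem[Gab94]{Gab94} O.~Gabber, {\it Affine analog of the proper base change theorem}, Israel J. Math. 87 (1994), 325--335.

\bibitem[GKU26]{GKU26} Y.~Gongyo, F.~Kato and T.~Uchiba, {\it Non-vanishing of the structure-sheaf cohomology of affine henselian schemes and henselian affinoids}, arXiv:2609.30851.

\bibitem[GS81]{GS81} S.~Greco and R.~Strano, {\it Quasicoherent sheaves over affine Hensel schemes}, Trans. Amer. Math. Soc. 268 (1981), 445--465.

\bibitem[Hub72]{Hub72} J.~H.~Hubbard, {\it On the cohomology of Nash sheaves}, Topology 11 (1972), 265--270.

\bibitem[dJ1]{dJ1} A.~J.~de Jong, {\it No Theorem B for henselian affine schemes}, Stacks Project Blog, November 2018.

\bibitem[dJ2]{dJ2} A.~J.~de Jong, {\it Thm B for hens sch in pos char}, Stacks Project Blog, \url{https://www.math.columbia.edu/~dejong/wordpress/?p=4323}.

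\bibitem[Lam01]{Lam01} T.~Y.~Lam, {\it A first course in noncommutative rings}, 2nd ed., Springer, 2001.

\bibitem[Lan56]{Lan56} S.~Lang, {\it Algebraic groups over finite fields}, Amer. J. Math. 78 (1956), 555--563.

\bibitem[Mat86]{Mat86} H.~Matsumura, {\it Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, {\it The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}
\end{document}
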